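\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\d{\partial}
\def\g{\gamma}
\def\G{\Gamma}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1.} \textit{#2}\par\nopagebreak}

\begin{document}

\title{A short proof that free period three actions\\ on lens spaces are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We give a short proof of the following result of Maher \cite{maher}.

\begin{theorem}\label{theorem:main}
Every smooth free action of $\Z_3$ on a lens space is standard.
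\end{theorem}

The three-sphere counts as a lens space, so this includes the theorem of Maher and Rubinstein \cite{mr}. By induction on $k$ we also recover:

\begin{corollary}
Every smooth free action of $\Z_{3^k}$ on $S^3$ is standard.
\end{corollary}

The corresponding results for involutions are due to Livesay \cite{livesay} and Myers \cite{myers}. Theorem \ref{theorem:main} has two earlier proofs. One is Perelman's proof of the spherical space form conjecture by Ricci flow, see \cite{mt}. The other is the combinatorial argument of \cite{maher}, which depends on \cite{mr}; together these papers run to about 150 pages. We use no result from either proof. Beyond general position, we need only the classical facts about $3$-manifolds listed before Lemma \ref{lemma:knot}.

\subsection{Acknowledgements}

The basic plan belongs to \cite{mr} and \cite{maher}: intersect the three images of a sweepout, remove triple points along bigons, and find an invariant link where two bigons meet. Lemma \ref{lemma:knot} is a version of the well known criteria in \cite[Section 2]{maher}. The move we call thickening is the saddle move with which \cite{mr} begins the removal of a bigon. Our induction is modelled on Newman's diamond lemma \cite{newman}, and the Euler class argument in Section \ref{section:sweepout} is the usual one for theorems of Borsuk--Ulam type.

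\subsection{Outline}

A Heegaard torus and its two images meet in a graph whose vertices are the triple points. We cancel the vertices in pairs along bigons until none are left, and record the pairing as a homology class in the quotient manifold, called the weight. Unless two bigons fit together to give an invariant torus link, the weight is independent of all choices and is unchanged by saddle moves. But over a whole sweepout the weight starts and ends at zero, while its total change is a non-zero Euler class. So there is an invariant torus link, and the action is standard.

There are two main simplifications.

\begin{itemize}
\item We keep track of only some components of the intersection of the tori, and let the rest be arbitrary. A bigon can then be cancelled by an isotopy even if other sheets cross it. The tori are never compressed, and we need only one ordinary sweepout, which is never modified.

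\item Most of \cite{maher} is spent finding three bigons, and then a bigon disjoint from a given saddle move. We instead make a disjoint bigon, by thickening one which meets the saddle. It is then enough to know that one bigon exists, and this is a short count: otherwise the number of triple points would divide $64$.
\end{itemize}

\section{The main argument.}

\subsection{Preliminaries.}

\begin{notation}
Let $L=S^3/H$, where $H$ is a finite cyclic group acting freely and diagonally on $S^3\subset\C^2$. Let $G\cong\Z_3$ act smoothly and freely on $L$. The action is {\bf standard} if some diffeomorphism of $L$ conjugates it to an isometric one. Put $M=L/G$, and let $\pi$ be the deck group of $S^3\to M$. It acts freely on $S^3$, so it preserves orientation. There is a surjection $\chi:\pi\to\Z_3$ with kernel $H$. We work in $S^3$, and a {\bf translate} is an image under an element of $\pi$.
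\end{notation}

We use the sphere theorem, the fact that a manifold covered by $S^3$ is irreducible, and the following classical results.

\begin{itemize}
\item A compact orientable irreducible $3$-manifold with non-empty boundary is Seifert fibered if it has a Seifert fibered finite cover \cite{gh}, \cite[Section II.6]{js}.
\item A closed Dehn filling of an orientable Seifert fibered space is either Seifert fibered, or a connected sum of lens spaces and copies of $S^2\times S^1$ \cite{heil}.
\item A closed Seifert fibered space with finite fundamental group has a round metric \cite{scott}, and diffeomorphic closed manifolds of constant curvature one are isometric \cite{derham}.
\end{itemize}

\begin{lemma}\label{lemma:knot}
Suppose that $M$ contains a homotopically non-trivial knot $k$ whose preimage in $S^3$ can be isotoped into an unknotted torus. Then the action is standard.
\end{lemma}

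\begin{proof}
The knot $k$ lies in no ball, so its exterior is irreducible, and has $\pi_2=0$. Hence the preimage of $k$ is not split. A non-split link on an unknotted torus is an unknot or a union of parallel $(p,q)$-curves with $pq\ne0$, so its exterior is Seifert fibered. The exterior of $k$ is therefore Seifert fibered, and so is its irreducible filling $M$. A round metric on $M$ lifts to a $G$-invariant round metric on $L$, which is isometric to the given one.
\end{proof}

\begin{definition}{\bf Configurations.}

Let $S_0$ be a cooriented torus which is $H$-equivariantly isotopic to $\{|z_1|=|z_2|\}$, and put $S_i=\g S_0$, where $\chi(\g)=i$. Let $\Sigma$ be the set of points lying on at least two of $S_0,S_1,S_2$. A {\bf configuration} consists of these tori and a $\pi$-invariant set $\G$, open and closed in $\Sigma$, each point of which is one of the following:
\begin{itemize}
\item a transverse double point;
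\item a transverse triple point, called a {\bf vertex};
\item a {\bf saddle}, where just two tori meet, in the local form $w=0$ and $w=uv$.
\end{itemize}
Nothing is assumed about the {\bf stray} intersections $\Sigma-\G$. Components of $\G$ without vertices are always discarded, that is, declared to be stray. A configuration is {\bf regular} if it has no saddles, and {\bf simple} if it has at most one orbit of saddles.
\end{definition}

The vertices and saddles cut $\G$ into {\bf arcs}. An arc joining two vertices is an {\bf edge}. An arc or saddle has {\bf colour} $i$ if it lies in the two tori other than $S_i$. The {\bf type} of an arc is its colour $i$ together with the side of $S_i$ on which it lies. At each vertex there is exactly one arc of each of the six types.

Let $n_i$ be the positive normal to $S_i$. The {\bf sign} of a vertex is that of $\det(n_0,n_1,n_2)$, and is preserved by $\pi$. Orient the arcs of colour $i$ by $n_{i+1}\times n_{i+2}$. They point alternately in and out at a saddle, and the sign of a vertex gives the direction in which they cross $S_i$ there. So consecutive vertices on an oriented path of one colour have opposite signs, and lie in different orbits.

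\begin{definition}{\bf Bigons and twisted pairs.}

A {\bf face} is a component of some $S_i-\G$. Different faces may meet in stray intersections, but they do not meet near $\G$. A {\bf bigon} is a face which is an open disc and has exactly two corners at vertices. Its boundary consists of two paths of different colours, its {\bf rims}. Each rim has a single type, and turns a corner at any saddle it meets. The bigon is {\bf clean} if its rims meet no saddles. Two bigons form a {\bf twisted pair} if their vertices are $x,y$ and $\g x,y$, where $1\ne\g\in\pi$.
\end{definition}

\begin{definition}{\bf Thin sectors.}

Along an arc, two tori cut a neighbourhood into four sectors, distinguished by the sides of the two tori on which they lie. At a saddle, call the sectors $0<w<uv$ and $uv<w<0$ {\bf thin}. In a simple configuration the saddles of one colour form an orbit of $H$, which preserves sides. So the same pair of opposite sectors is thin at all of them, and we call this pair thin along every arc of that colour. In a regular configuration we choose either opposite pair.
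\end{definition}

Along each of its boundary arcs, a face is a wall of exactly one thin sector. At a saddle this sector lies over one quadrant of the $(u,v)$-plane, so it turns the corner together with both of its walls.

\begin{definition}{\bf Diagrams, resolution and cancellation.}

The {\bf diagram} of a configuration is the abstract complex made by gluing the three tori along $\G$ only, with its action of $\pi$, its types and its signs. Diagrams are taken up to isomorphism.

An orbit of saddles has two {\bf resolutions}, given by equivariant perturbations which replace $uv=0$ by $uv=\pm\e$. In each of the two tori, two opposite quadrants are rounded off and the other two are joined by a {\bf neck}.

Let $A$ be a clean bigon of a diagram $D$, with vertices $x,y$. Its closure meets one torus of $D$ in a disc and each of the others in an edge. In each torus, erase $\G$ in a small disc neighbourhood of this set, and join the loose ends at $x$ to those of the same types at $y$ by disjoint arcs. Do the same at each translate of $A$. This {\bf cancels} the orbits of $x$ and $y$, and we call the result $D/A$.
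\end{definition}

\subsection{Two modifications.}

\begin{lemma}\label{lemma:moves}
Let $X$ be a simple configuration with diagram $D$, and let $A\subset S_i$ be a bigon with vertices $x,y$.
\begin{enumerate}
\item If $A$ is clean, then $D/A$ is the diagram of a configuration.
\item Let $m$ be a type of colour $i$. Suppose either that $A$ is clean, or that just one rim meets saddles and the thin sector adjoining $A$ along that rim lies on the side $m$ of $S_i$. Then there is a configuration with one more orbit of saddles, formed by bringing together the arcs of type $m$ at $x$ and $y$, and likewise their translates. One resolution of the new orbit has diagram $D$. In the other, $x$ and $y$ are joined by a new edge of type $m$, which bounds a bigon with each rim of $A$.
\end{enumerate}
\end{lemma}

We call the passage to the second resolution {\bf thickening $A$ by $m$}.

\begin{proof}
Say $i=0$. In (1), let $E$ be the closure of $A$. In (2), take a nearby $H$-invariant copy of $S_0$ on the side $m$, and let $E$ be the disc in it which is parallel to $A$ and is cut off by the sheets of $S_1$ and $S_2$ through $\d A$. The hypothesis on $m$ makes this possible at a saddle: there $A$ is the quadrant $u,v>0$ of $w=0$, and $E$ is given over this quadrant by $w=\e>0$ and $uv\geqslant\e$.

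In both cases $\d E$ consists of arcs $a_1\subset S_1$ and $a_2\subset S_2$ which miss the stray intersections, and the interior of $E$ misses $\G$. Moreover,
\begin{equation}\label{eq:disjoint}
\g E\cap\d E=\emptyset\quad\text{for } 1\ne\g\in\pi,\qquad\qquad \g E\cap E=\emptyset\quad\text{for } 1\ne\g\in H.
\end{equation}
Indeed, faces miss $\G$, so the closure of $\g A$ can meet $\d A$ only if the two bigons share a vertex or a saddle. They share no vertex, since $x$ and $y$ lie in different free orbits. They can share a saddle only if $\g\in H$, since the saddles on $\d A$ all have one colour. If $\g\in H$, then $A$ and $\g A$ are different faces of $S_0$, occupying opposite quadrants at any common saddle, and so $E$ and $\g E$ are disjoint.

Enlarge $E$ slightly to a disc $E^+$, and $a_j$ to proper arcs $a_j^+$. Take a thin product neighbourhood $U=E^+\times(-1,1)$ in which the {\bf main sheet} of $S_j$, the one through $a_j$, is $a_j^+\times(-1,1)$. Any other sheets of $S_1$ and $S_2$ lie over the interior of $E$. The torus $S_0$ meets $U$ in the main sheet $E^+\times0$ in (1), and misses $U$ in (2).

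Let $\phi_s$, $0\leqslant s\leqslant1$, be an isotopy of $E^+$, supported in its interior, which pushes $a_1^+$ across $E$ and off $a_2^+$, so that the two intersection points cancel in a generic tangency at $s=\frac12$. Then $\phi_1(E)$ misses $a_2^+$. Let $\sigma$ be a bump function on $(-1,1)$ whose only critical point with $\sigma>0$ is a non-degenerate maximum at $0$. Take $\sigma(0)=1$ in (1), and $\sigma(0)=\frac12$ in (2). Move all of $S_1\cap U$ by applying $\phi_{\sigma(\tau)}$ at each level $E^+\times\tau$, and move $\g S_1$ correspondingly in each $\g U$. By \eqref{eq:disjoint}, each torus moves by an $H$-equivariant ambient isotopy.

Replace $\G\cap U$ by the new intersections of the main sheets, and do the same in each $\g U$. We check that no other sheet touches these intersections. They lie near $\d E$, where by \eqref{eq:disjoint} the tori $S_0$ and $S_2$ have not moved. The other sheets of $S_1$ miss its main sheet, as $S_1$ is still embedded. The only new intersection not on that main sheet is $a_2^+\times0$ in (1), and they miss this because $\phi_1(E)$ does. So we have a configuration.

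In the main sheets of $S_1$ and $S_2$, the curves of colour $0$ are two strands which approach each other as $\sigma$ increases, and meet where $\sigma=\frac12$. In (1) they become a cup and a cap missing level $0$, while at level $0$ the other two curves have been pulled apart. This is $D/A$. In (2) they form a saddle. Lowering $\sigma(0)$ gives back $D$, and raising it gives an edge from $x$ to $y$ which is parallel in $S_1$ and in $S_2$ to the rims of $A$.
\end{proof}

\subsection{The main argument.}

\begin{definition}{\bf Weight functions.}

A {\bf labelling} of a diagram is a map $\ell$ from its vertices to $H_1(M;\Z)$ such that $\ell(\g x)=\ell(x)+[\g]$. If the bigon $A$ has positive vertex $x$ and negative vertex $y$, put $\ell(A)=\ell(x)-\ell(y)$. This is the same for all translates of $A$. Labellings are inherited under resolution and cancellation.

A {\bf weight function} assigns a class $W(D)\in H_1(M;\Z)$ to each labelled diagram $D$ of a regular configuration, so that:
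\begin{itemize}
\item[(W0)] $W(D)=0$ if $D$ has no vertices;
\item[(W1)] $W(D)=W(D/A)+\ell(A)$ for every bigon $A$ of $D$;
\item[(W2)] the two resolutions of a labelled configuration with one orbit of saddles have equal weights.
\end{itemize}
\end{definition}

The remaining sections prove three lemmas.

\begin{itemize}
\item[\ref{lemma:twisted}:] If a simple configuration contains a twisted pair, then the action is standard.
\item[\ref{lemma:sweepout}:] There is no weight function.
\item[\ref{lemma:weight}:] If no simple configuration contains a twisted pair, then there is a weight function.
\end{itemize}

The last two show that some simple configuration contains a twisted pair, and the first then gives Theorem \ref{theorem:main}.

\section{Twisted pairs.}

\begin{lemma}\label{lemma:twisted}
If a simple configuration contains a twisted pair, then the action is standard.
\end{lemma}

\begin{proof}
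Let the bigons have vertices $x,y$ and $\g x,y$, and consider all their translates. No two of these have the same pair of vertices, and each point of $\pi x\cup\pi y$ is a vertex of exactly two. In each translate choose, equivariantly, a path which joins the two vertices and runs very close to one rim. There are no stray intersections near $\G$, so the interior of each path misses all the other bigons. The paths therefore form a link. It is the preimage of a knot in $M$ representing $\g^{\pm1}$. By Lemma \ref{lemma:knot} it suffices to isotope the link into $S_0$, and the isotopy need not be equivariant.

If one of the bigons $C$ is not in $S_0$, then it has a rim $r$ in $S_0$. Slide its path across $C$, if necessary, so that it runs close to $r$. We do this for one bigon at a time, so the other paths stay near $\G$ and miss $C$.

Now push each such path across the thin sector adjoining $C$ along $r$, onto the other wall of that sector, which lies in $S_0$. Near a saddle this is projection in the $w$-direction. The sector, followed through the saddles, determines both vertices of $C$. So no other path runs along either of its walls, and these pushes give an isotopy of the link into $S_0$.
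\end{proof}

\section{There is no weight function.}\label{section:sweepout}

\begin{lemma}\label{lemma:sweepout}
There is no weight function.
\end{lemma}

\begin{proof}
Let $f:L\to[0,1]$ be the function $|z_1|^2$, adjusted by an isotopy so that the two singular levels and their images under $G$ are six disjoint circles. Lift it to $f_0$ on $S^3$, and put $f_i=f_0\circ\g^{-1}$, where $\chi(\g)=i$. The three tori $f_i^{-1}(t)$, cooriented by $df_i$, are disjoint for $t$ near $0$ or $1$.

As $G$ acts freely, the three functions can be perturbed independently near any point. After a small perturbation of $f$ away from its singular levels, the surfaces $\{f_i=f_j\}$ and the link $K=\{f_0=f_1=f_2\}$ are cut out transversely, and on each of them the common value is a Morse function. We may also assume that the critical points on the surfaces miss $K$, and that different orbits of critical points have different values.

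Let $\G$ consist of all components with vertices of the intersection set of the tori $f_i^{-1}(t)$. For all but finitely many $t$ this gives a regular configuration, with diagram $D_t$. The changes at the remaining times are the familiar ones. At an extremum on a surface $\{f_i=f_j\}$, a double circle appears or disappears, and $D_t$ is unchanged. At a saddle, $D_t$ is unchanged or passes from one resolution to the other. At an extremum on $K$, two vertices joined by a small bigon $A$ appear or disappear, and the diagrams on the two sides have the form $D$ and $D/A$.

Let $\omega=e^{2\pi i/3}$. The link $K$ is the zero set of $F=f_0+\omega f_1+\omega^2f_2$, and $F\circ\g=\omega^{\chi(\g)}F$. Thus $F$ is a section of a flat complex line bundle $\xi$ over $M$, and it orients $K$ so that $[K/\pi]\in H_1(M;\Z)$ is dual to the Euler class of $\xi$. The map $(f_0,f_1,f_2)\mapsto(F,f_0)$ is a linear isomorphism. So, after reversing the whole orientation if necessary, $f_0$ increases along $K$ at positive vertices and decreases at negative ones.

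Suppose that $W$ is a weight function. Cut $K$ at its local maxima. Each piece contains one local minimum, so $\pi$ permutes the pieces freely, and we may label them equivariantly by elements of $H_1(M;\Z)$. This labels every $D_t$. By (W2) the weight $W(D_t)$ does not change at a saddle, and by (W1) it does not change at a minimum of $K$. At an orbit of maxima, (W1) shows that it increases by the jump of the label along $K$. A component of $K/\pi$ lifts to a path from some piece to its translate by some $\g$, and the jumps along this path add up to $[\g]$, the class of that component. So the total change in weight is $[K/\pi]$. By (W0) this class is zero, and hence $\xi$ is trivial.

There is therefore a nowhere zero function $h:S^3\to\C$ with $h\circ\g=\omega^{\chi(\g)}h$. It has a logarithm $\psi$, as $S^3$ is simply connected. If $\chi(\g)=1$, then $\psi\circ\g-\psi$ is a constant $c$ with $e^c=\omega$. But $\g$ has finite order, so $c=0$, a contradiction.
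\end{proof}

\section{Weights from bigons.}

It remains to prove the third lemma.

\begin{lemma}\label{lemma:weight}
If no simple configuration contains a twisted pair, then there is a weight function.
\end{lemma}

\subsection{There is at least one bigon.}

\begin{lemma}\label{lemma:bigon}
A regular configuration with vertices contains a bigon.
\end{lemma}

\begin{proof}
The graph $\G\cap S_i$ is four-valent. A face with $k$ corners contributes its Euler characteristic minus $k/4$ to the Euler characteristic of $S_i$, which is zero. Here $k$ is positive and even. So if there are no bigons, then every face is a disc with four corners. In particular each graph $\G\cap S_i$ is connected.

The edges of each type define an involution of the set $T$ of vertices. The boundary of a face alternates between two types, so involutions of different colours commute. This gives an action on $T$ of $P=P_0\times P_1\times P_2$, where $P_i$ is the infinite dihedral group generated by two reflections, one for each type of colour $i$. Let $\Lambda$ be the stabiliser of a vertex. By connectedness any two factors together act transitively, so $\Lambda$ projects onto each factor.

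Each generator reverses the signs of the vertices, so each element of $\Lambda$ has either no coordinates or two coordinates which are reflections. The resulting patterns form a subgroup of a Klein four-group. Reflections occur in every coordinate, so all four patterns occur. Choose $\rho\in\Lambda$ whose last two coordinates are reflections. Given a translation $t\in P_0$, choose $\lambda=(t,a,b)\in\Lambda$. If $a$ and $b$ are reflections, then $\lambda^2=(t^2,1,1)$. If they are translations, then $\lambda\rho\lambda\rho^{-1}=(t^2,1,1)$. So $\Lambda$ contains the squares of the translations in $P_0$, which form a subgroup of index four, and likewise in $P_1$ and $P_2$.

Hence $|T|=[P:\Lambda]$ divides $64$. But $\pi$ acts freely on $T$, so $|T|$ is a multiple of three.
\end{proof}

\subsection{The induction.}

From now on we assume that no simple configuration contains a twisted pair. We construct $W$ by induction on the number $n$ of vertices, starting from (W0). Suppose that $W$ is defined, and satisfies (W1) and (W2), for fewer than $n$ vertices. For a regular diagram $D$ with $n$ vertices and a bigon $A$ of $D$, put
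\[ W(D,A)=W(D/A)+\ell(A). \]
We shall use two observations.

\begin{claim}\label{claim:clean}
If a configuration with $n$ vertices and one orbit of saddles has a clean bigon $A$, then its resolutions $D$ and $D'$ satisfy $W(D,A)=W(D',A)$.
\end{claim}

\begin{proof}
Cancel $A$, using Lemma \ref{lemma:moves}. The diagrams $D/A$ and $D'/A$ are the resolutions of the resulting configuration, or are equal if its saddles have been discarded. Now apply (W2).
\end{proof}

\begin{claim}\label{claim:survive}
Suppose that a bigon with vertices $x,y$ is thickened by $m$. Let $e$ be an edge from $y$ to $z$, where $z=x$ or $z\notin\pi x$. If $e$ is not of type $m$, then the new saddles miss $e$.
\end{claim}

\begin{proof}
Only translates of the arcs of type $m$ at $x$ and $y$ are affected, and neither $\g x$ nor $\g y$ is an end of $e$ unless $\g=1$.
\end{proof}

\subsection{The choice of bigon does not matter.}

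We show that $W(D,A)=W(D,B)$ for any two bigons of $D$. If they have an orbit of vertices in common, translate $B$ so that the vertices are $x,y$ and $z,y$. The pair is not twisted, so $z=x$ or $z\notin\pi x$. By Claims \ref{claim:clean} and \ref{claim:survive}, we may then thicken any bigon with vertices $x,y$ or $z,y$, by a type used by neither $A$ nor $B$, without changing $W(D,A)$ or $W(D,B)$.

There are two types by which $A$ can be thickened. They have the same colour, so $B$ uses at most one. Thicken $A$ by one which $B$ does not use. Now $x$ and $y$ are joined by three edges which bound three bigons, one in each torus. Call this a {\bf theta}.

\case{1}{The bigons share both vertices.}

For each type used by neither the theta nor $B$, thicken the appropriate bigon of the theta by that type. Then all six edges at $x$ end at $y$. Cancelling either $A$ or $B$ just deletes the orbit of this component of $\G$. So $D/A=D/B$, and also $\ell(A)=\ell(B)$.

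\case{2}{The bigons share only $y$, so $z\notin\pi x$.}

The theta uses three of the six types at $y$, one of each colour, and $B$ uses two others. Thicken $B$ by the sixth. We now have two thetas meeting at $y$. In each torus two curves cross consecutively at $x$, $y$ and $z$, forming two bigons. Both $D/A$ and $D/B$ are obtained by collapsing each such pair of bigons to one crossing. So they are isomorphic, with $z$ corresponding to $x$.

This proves the equality if $\ell(x)=\ell(z)$, and we may arrange this by adding a constant to the labels on $\pi x$. Indeed, by (W1) and Lemma \ref{lemma:bigon}, each of $W(D,A)$ and $W(D,B)$ is the signed sum of the labels of one vertex from each orbit, so both change by the same amount.

\case{3}{The bigons have no orbit of vertices in common.}

Each bigon survives the cancellation of the other, and $(D/A)/B=(D/B)/A$. By (W1), both sides equal the weight of this diagram plus $\ell(A)+\ell(B)$.

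\medskip
We may now define $W(D)=W(D,A)$, using any bigon given by Lemma \ref{lemma:bigon}. Then (W1) holds for $n$ vertices.

\subsection{Saddle moves preserve the weight.}

Let $X$ have $n$ vertices and one orbit of saddles, with resolutions $D$ and $D'$. We must show that $W(D)=W(D')$. Choose bigons $A$ of $D$ and $B$ of $D'$. A circle discarded in a resolution is joined by a neck to an edge of the face containing it. So if the edges of $A$ or of $B$ avoid the resolved saddles, then that bigon is a clean bigon of $X$, and Claim \ref{claim:clean} applies. Otherwise, translate $A$ and $B$ so that each has an edge of colour $0$ through a resolved saddle.

In $L$ there is just one saddle of colour $0$. Either all four arcs leaving it end at vertices, or two do and the other two form a loop. In both cases the images of our two edges share an arc from the saddle to a vertex. After translating $B$ by an element of $H$, the edges share such an arc in $S^3$. Call its vertex $y$, and call the other vertices of $A$ and $B$ respectively $x$ and $z$.

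\begin{claim}\label{claim:choice}
After exchanging $D$ and $D'$ if necessary, we can choose $A$ and $B$ so that:
\begin{enumerate}
\item $A$ is a bigon of $X$, and only its rim of colour $0$ meets saddles;
\item $z=x$ or $z\notin\pi x$;
\item $B$ has no edge of the type $m$ by which Lemma \ref{lemma:moves} allows us to thicken $A$ in $X$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that neither $A$ nor $B$ contains a neck. Then both are bigons of $X$. They are not a twisted pair, which gives (2).

For (1) it is enough to see that only one of the arcs leaving a saddle ends in $\pi x$, since then only one of the arcs leaving $x$ ends at a saddle. If there is a loop, only one of them ends at a vertex with the sign of $x$. If there is no loop, two do, and they end at $x$ and $z$. These arcs have the same type, so $z\ne x$, and hence $z\notin\pi x$.

For (3), let $S_i$ be the torus containing $A$. The two resolutions round off different quadrants, so $A$ and $B$ adjoin opposite thin sectors, which lie on opposite sides of $S_i$. If $B\subset S_i$, then $B$ has no edge of colour $i$. Otherwise its edge of colour $i$ lies on the same side of $S_i$ as its thin sector, which is the side opposite to $m$.

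Now suppose that one of the bigons, say $B$, contains a neck. The two strands beside the neck have the same colour, so either both lie on one edge of $B$, or one lies on a discarded circle inside $B$. Either way there is a loop, and as above only the edge of $B$ of colour $0$ meets resolved saddles. The disc $B$ projects injectively to $L$, and the loop bounds a subdisc of it. Removing this subdisc and cutting the neck leaves a bigon of $X$. It is a bigon of the other resolution $D$, and has the same vertices and types as $B$. Taking it as $A$, we have (1), (2) and (3).
\end{proof}

Apply Lemma \ref{lemma:moves} to $A$ and $m$, to obtain a configuration with two orbits of saddles. Its four resolutions are $D$, $D'$ and their thickened versions $\widehat D$, $\widehat D'$. Resolving one orbit at a time gives three simple configurations, each with a clean bigon.

\begin{itemize}
\item Resolve the old saddles as in $D$. Then $A$ is clean, by Claim \ref{claim:survive}. So $W(D)=W(\widehat D)$.
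\item Resolve the new saddles so as to thicken $A$. The new edge and the rim of $A$ without saddles bound a clean bigon. So $W(\widehat D)=W(\widehat D')$.
\item Resolve the old saddles as in $D'$. Then $B$ is clean, by Claims \ref{claim:choice} and \ref{claim:survive}. So $W(\widehat D')=W(D')$.
\end{itemize}

Each equality is an instance of Claim \ref{claim:clean}. Together they give (W2) for $n$ vertices. This finishes the induction, and proves Lemma \ref{lemma:weight} and Theorem \ref{theorem:main}. \qed

\end{document}
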